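\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\KK}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\sEnd}{{\mathcal E}nd}
\newcommand{\sHom}{{\mathcal H}om}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rank}
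\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\baselineskip=15pt

\title[Stability of parabolic pullbacks and direct images]{Stability of pullbacks and direct images of parabolic bundles, Higgs bundles and connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alfaya and Biswas showed that pullback and direct image through maps of compact Riemann surfaces preserve the semistability of parabolic bundles, parabolic Higgs bundles and parabolic connections. Stability can be lost. We prove the optimal bound for the dimension of the locus where this happens, in every genus and for all weights, residues and maps. For every moduli space of positive dimension, we determine exactly which maps preserve the stability of the general point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a compact connected Riemann surface $X$ of genus $g$ and a finite, possibly empty, subset $D$. Following Mehta and Seshadri \cite{MS}, a parabolic bundle on $(X,D)$ consists of a vector bundle with a flag in the fiber over each $x\in D$, whose steps are labelled by increasing real weights in $[0,1)$. Adding a logarithmic Higgs field or connection whose residues preserve the flags, one obtains the parabolic Higgs bundles and parabolic connections of Simpson \cite{Si}. We call all three kinds \emph{parabolic objects}. No further condition is imposed on the residues, and for bundles they are taken to be zero.

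The \emph{type} $\tau$ of an object is a list of integers. It contains the rank $r$, the degree $d$ of the underlying bundle, and the number of Jordan blocks of each size and eigenvalue which the residue has on the graded piece of each weight at each point. For bundles these last numbers are the multiplicities of the weights. A type is \emph{divisible} if its entries have a common factor greater than one. Let $\delta_x$ be the sum, over the graded pieces at $x$, of the dimensions of the centralizers of the residue, and put
\begin{equation}\label{eN}
N=N(\tau)=1+r^2(g-1)+\frac12\sum_{x\in D}(r^2-\delta_x).
\end{equation}
The moduli space $M(\tau)$ of stable objects of type $\tau$, if nonempty, is smooth of dimension $\epsilon N$. Here $\epsilon=1$ for bundles, and $\epsilon=2$ for Higgs bundles and connections.

Consider nonconstant maps $f:Y\to X$ and $\phi:X\to Z$ of compact connected Riemann surfaces. Alfaya and Biswas \cite{AB} constructed the parabolic pullback $f^*$ and direct image $\phi_*$. Their main theorem says that both operations preserve and reflect semistability. For bundles it also says that both preserve polystability and that $f^*$ reflects it. Later work treats symplectic and orthogonal structures \cite{ABM} and ampleness \cite{BB}. Neither operation preserves stability. For $T=f^*$ or $T=\phi_*$, we study the set
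$$
\Sigma(T)=\{E\in M(\tau)\ \mid\ TE\text{ is not stable}\}.
$$

Earlier results on stability mostly concern pullbacks. Biswas and Parameswaran \cite{BP} showed that $f^*$ preserves the stability of all vector bundles exactly when $f$ is genuinely ramified. There are versions for rational weights and orbifolds \cite{BKP1,BKP2,Da} and for Higgs bundles \cite{PW}. The closest result to ours is due to Wei\ss mann \cite{We}. For vector bundles without parabolic structure, with $g,r\geq2$, he proved that $\dim\Sigma(f^*)\leq rr_0(g-1)+1$, where $r_0$ is the largest proper divisor of $r$. Over $\C$ this is a special case of Theorem \ref{thm:bound} below. We know of no earlier bound for direct images under arbitrary ramified maps. Beauville's conjecture \cite{Be,CLV} concerns the direct image with its parabolic structure forgotten, and is not addressed here.

Our first result has no hypothesis on the genus, the weights, the residues or the map.

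\begin{theorem}[Theorem \ref{thm:bound}, Proposition \ref{prop:sharp} and Proposition \ref{prop:all}]\label{thmA}
Assume that $M(\tau)\neq\emptyset$ and $N\geq1$. Let $T=f^*$ or $T=\phi_*$.
\begin{enumerate}
\item The set $\Sigma(T)$ is Zariski closed, and
$$
\dim\Sigma(T)\ \leq\ \epsilon\left\lfloor\frac{N+1}{2}\right\rfloor .
$$
\item If $N\geq2$, then $TE$ is stable for all $E$ in a dense open subset of $M(\tau)$. For pullbacks, one open subset works for all $f$.
\item The bound in (1) is attained for every $N\geq1$, for each of the two operations and each of the three kinds of objects.
\end{enumerate}
\end{theorem}

When $N=1$ the general object can lose its stability, and we determine when it does. An \emph{initial factor} of $f^*$ is a functor $f_1^*$ with $f=f_1\circ f_2$. An initial factor of $\phi_*$ is a functor $\phi_{1*}$ with $\phi=\phi_2\circ\phi_1$. The type of $TE$ depends only on $\tau$ and on the ramification, and we denote it by $T\tau$.

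\begin{theorem}[Theorem \ref{thm:one}]\label{thmB}
Assume that $M(\tau)\neq\emptyset$ and $N=1$. If $T$ has an initial factor $T_1$ such that $T_1\tau$ is divisible and $N(T_1\tau)=1$, then $\Sigma(T)=M(\tau)$. Otherwise $\Sigma(T)$ is finite.
\end{theorem}

The two theorems cover all moduli spaces of positive dimension. If $N=0$ the objects are rigid, and we give no numerical criterion for them.

Both proofs use the subalgebra of $\sEnd(E)$, or of its direct image, which commutes with the global endomorphisms of $TE$. Its first cohomology contains the tangent space of $\Sigma(T)$ at a general point. We bound this cohomology by a Riemann--Hurwitz inequality for noncommutative algebras. The role of $2g-2$ is played by the negative of Katz's index of rigidity \cite{Ka}. The use of multiplicity matrices in the proof is borrowed from the index theory of semisimple algebras \cite{GHJ}. One implication of Theorem \ref{thmB} uses a theorem of Crawley-Boevey and Hubery \cite{CH} on the Deligne--Simpson problem.

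Section \ref{se2} sets up the local and cohomological invariants. The inequality is proved in Section \ref{se3}. Sections \ref{se4} and \ref{se5} contain the proofs of Theorems \ref{thmA} and \ref{thmB} respectively.

\section{Parabolic objects and their moduli}\label{se2}

\subsection{Parabolic objects}

A curve is a compact connected Riemann surface, and maps of curves are nonconstant. One of the three kinds of objects is fixed throughout. For an object $E$, we write $E^0$ for the underlying bundle, $E_\eta$ for its space of meromorphic sections, and $\nabla$ for the Higgs field or connection ($\nabla=0$ for bundles). Put $\lambda=1$ for connections and $\lambda=0$ otherwise. Any point can be regarded as a parabolic point with weight and residue zero, so $D$ may be enlarged freely.

Let $t$ be a coordinate at $x$. Take a local frame $s_1,\dots,s_r$ of $E^0$ compatible with the flag, with weights $\alpha_i$, and define on meromorphic germs
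$$
v_x\Big(\sum a_is_i\Big)=\min_i\,(\operatorname{ord}_x a_i+\alpha_i).
$$
Any meromorphic frame satisfying this formula with $\alpha_i=v_x(s_i)$ is called \emph{adapted}. For $\alpha\in\mathbb R$ put $\Gr^\alpha_xE=\{v_x\geq\alpha\}/\{v_x>\alpha\}$. The operator $\nabla_{t\partial_t}$ induces the residue $\Res$ on this space.

Tensor products and duals are defined by declaring products and duals of adapted frames to be adapted, with the values added or negated. This gives the objects $\sHom(E,F)$ and $\sEnd(E)$. Morphisms commute with $\nabla$ and do not decrease any $v_x$. We write $\Hom$ and $\End$ for spaces of morphisms, and $H^0(E)=\Hom(\cO_X,E)$.

By \cite{Si}, the polystable objects of parabolic degree zero are those arising from tame harmonic bundles (flat unitary ones in the case of bundles), compatibly with tensor products and duals. Shifting $v_x$ on $\cO_X$ at one point gives rank one objects of any real parabolic degree. Twisting by these, we see that tensor products and duals of polystable objects are always polystable.

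Consequently the category $\cP(X)$ of polystable objects of parabolic degree zero is a semisimple abelian tensor category. Its kernels and images are computed on generic fibers, and they are direct summands. A polystable object $E$ is stable if and only if $\End(E)=\C$.

\subsection{Pullback and direct image}\label{se2.2}

We recall the constructions of \cite{AB} in this notation. If $f$ has multiplicity $m$ at $y$, an adapted frame of $E$ at $f(y)$ is an adapted frame of $f^*E$ at $y$, with its values multiplied by $m$. The object $\phi_*E$ has the same meromorphic sections as $E$, and $v_z=\min_{\phi(x)=z}v_x/m_x$, where $m_x$ is the multiplicity of $\phi$ at $x$. Hence, with $t$ a coordinate at $y$,
\begin{align}
\Gr^\alpha_y(f^*E)&=\bigoplus_{j=0}^{m-1}t^j\Gr_{f(y)}^{(\alpha-j)/m}E,&&\text{with residue }\bigoplus_j(m\Res+\lambda j),\notag\\
\Gr^\alpha_z(\phi_*E)&=\bigoplus_{\phi(x)=z}\Gr_x^{m_x\alpha}E,&&\text{with residue }\bigoplus_x\frac{\Res}{m_x}.\label{egr}
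\end{align}
The parabolic degree is multiplied by $\deg f$ under $f^*$ and is unchanged under $\phi_*$. These rules determine $T\tau$.

Adapted frames also give the usual formal properties. Pullback is a tensor functor, it is left adjoint to direct image, and the projection formula holds. Direct image commutes with duals through the trace pairing, so pullback is right adjoint to it as well. The next lemma is essentially contained in \cite{AB}; see also \cite{ABM}.

\begin{lemma}\label{lem:poly}
An object $E$ is polystable if and only if $TE$ is polystable. If $TE$ is stable, so is $E$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.2]{AB}, if $E$ arises from a tame harmonic bundle, then so does $TE$. Thus $T$ preserves polystability in degree zero. The general case follows on twisting by a rank one object, which we take to be pulled back from $Z$ when $T=\phi_*$.

Conversely, the two adjunctions give morphisms $E\to f_*f^*E\to E$ and $E\to\phi^*\phi_*E\to E$, with compositions $\deg f$ and $1$. So if $TE$ is polystable, then $E$ is a direct summand of a polystable object. The last assertion follows from $\End(E)\subset\End(TE)$.
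\end{proof}

\subsection{Local characters}

For an object $G$ on $X$, define
$$
h_x(G)=\dim\ker(\Res|_{\Gr_x^0G}),\qquad e(G)=(2g-2)\rk G+\sum_{x\in X}\big(\rk G-h_x(G)\big).
$$
Then $h_x(\sEnd(E))=\delta_x$. By \eqref{egr}, $h_z(\phi_*G)=\sum_{\phi(x)=z}h_x(G)$. Using \eqref{eN} and the Riemann--Hurwitz formula, we get
\begin{equation}\label{ee}
e(\sEnd(E))=2N-2,\qquad e(\phi_*G)=e(G).
\end{equation}

We shall express $h_x$ as the integral of a character against a positive measure. The space $\bigoplus_{\alpha\in\mathbb R}\Gr_x^\alpha G$ is a free $\C[t,t^{-1}]$-module, and the operator equal to $\Res-\lambda\alpha$ in degree $\alpha$ commutes with $t$. Setting $t=1$ gives an $\mathbb R/\mathbb Z$-graded vector space of dimension $\rk G$ with an endomorphism. Decompose it into generalized eigenspaces. Then replace each of these by the associated graded space of the weight filtration of the nilpotent part, so that a Jordan block of size $s$ contributes the degrees $1-s,3-s,\dots,s-1$. The result is a vector space $\Psi_xG$ graded by
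$$
\Gamma=\mathbb R/\mathbb Z\times\C\times\mathbb Z .
$$
The weight filtration is functorial and compatible with tensor products and duals \cite[\S1.6]{De}. Therefore $\Psi_x$ is an additive symmetric tensor functor. It is exact on the semisimple category $\cP(X)$.

Give $\Gamma$ the discrete topology. The compact group $\KK=\Hom(\Gamma,{\rm U}(1))$ acts on $\Psi_xG$, and we denote the character of this action by $\chi_x(G)$. Knowing $\chi_x(G)$ is the same as knowing the numbers of Jordan blocks at $x$. Put $\gamma=(0,0,1)\in\Gamma$. Every Jordan block contributes exactly one of the degrees $0$ and $1$. So $h_x(G)$ is the sum of the dimensions of the pieces of $\Psi_xG$ of degrees $0$ and $\gamma$. The pieces of degrees $\pm\gamma$ have equal dimension, and hence
\begin{equation}\label{eint}
h_x(G)=\int_{\KK}\chi_x(G)\,d\nu,\qquad d\nu=\big(1+\operatorname{Re}\kappa(\gamma)\big)\,d\kappa ,
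\end{equation}
where $d\kappa$ is the Haar probability measure. The measure $\nu$ is positive and has full support.

\subsection{Deformations}

For a parabolic bundle $G$, let $\cC^\bullet(G)$ be the sheaf $G^0$ placed in degree zero. For the other two kinds, let it be the complex
$$
\nabla:\ G^0\longrightarrow\cC^1(G)\subset G^0\otimes K_X(D).
$$
Here $s\,dt/t$ belongs to $\cC^1(G)$ if the class of $s$ in $\Gr^0_xG$ lies in the image of the residue. Enlarging $D$ does not change this complex. Write $\HH^i(G)$ for its hypercohomology. By \eqref{egr} we have $\cC^\bullet(\phi_*G)=\phi_*\cC^\bullet(G)$, so
\begin{equation}\label{eH}
\HH^i(\phi_*G)=\HH^i(G).
\end{equation}

\begin{lemma}\label{lem:h1}
Suppose that $G\in\cP(X)$ has a nondegenerate symmetric form $G\otimes G\to\cO_X$ and that $H^0(G)=\C$. Then $e(G)$ is even, and $\dim\HH^1(G)=\epsilon\,(1+e(G)/2)$.
\end{lemma}

\begin{proof}
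Let $w$ be the total number of nonzero weights, counted with multiplicity. They are symmetric under $\alpha\mapsto1-\alpha$, so $w=-2\deg G^0$. We have
$$
e(G)=(2g-2)\rk G+w+\sum_x\rk(\Res|_{\Gr^0_xG}).
$$
Each of these residues is skew for a nondegenerate symmetric form, so it has even rank. Thus $e(G)$ is even.

For bundles, Riemann--Roch gives $\chi(G^0)=-e(G)/2$, as required. In the other cases, the Euler characteristic of $\cC^\bullet(G)$ is $\deg G^0-\deg\cC^1(G)=-e(G)$. The Serre dual of $\cC^1(G)$ is the sheaf of sections of $(G^*)^0$ whose classes in the spaces $\Gr^0_x$ are killed by the residue. Sections killed by $\nabla$ satisfy this condition automatically. So $\HH^2(G)^*=H^0(G^*)=\C$, and $\dim\HH^1(G)=2+e(G)$.
\end{proof}

The variety $M(\tau)$ is locally closed in the moduli spaces constructed in \cite{MS,Yo1,Al}. (Real weights can be replaced by suitable nearby rational ones without changing the stable objects.) It carries a universal family \'etale locally. We use its standard deformation theory, for which see \cite{BR,Yo2,IS}. The condition defining $\cC^1(\sEnd(E))$ says that the graded residues move within their conjugacy classes, so $T_EM(\tau)=\HH^1(\sEnd(E))$. Obstructions lie in the trace-free part of $\HH^2(\sEnd(E))$, which vanishes by the duality above. Hence $M(\tau)$ is smooth of pure dimension $\epsilon N$.

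\section{A Riemann--Hurwitz inequality for parabolic algebras}\label{se3}

Let $W$ be a curve. Algebras in $\cP(W)$ are associative and unital, and their structure maps are morphisms of $\cP(W)$. The same convention applies to bimodules.

\begin{definition}
An algebra $\cB$ in $\cP(W)$ is \emph{admissible} if $H^0(\cB)=\C$ and the trace form of its left regular representation is nondegenerate.
\end{definition}

\begin{lemma}\label{lem:adm}
Let $\pi:X\to W$ be a map and $E$ a stable object on $X$. Every subalgebra $\cB\in\cP(W)$ of $\cA=\pi_*\sEnd(E)$ is admissible.
\end{lemma}

\begin{proof}
We have $\C\subset H^0(\cB)\subset H^0(\cA)=\End(E)=\C$. Let $\cJ\in\cP(W)$ be the kernel of the trace form $\cB\to\cB^*$. Its generic fiber is the radical of $\cB_\eta$, so it is nilpotent. Hence $F_\eta=\cJ_\eta E_\eta$ defines a $\nabla$-invariant subbundle $F\neq E$.

The image of $\cJ\otimes\cA\to\cA$ lies in $\cP(W)$. Its generic fiber is the right ideal $\Hom_{\C(X)}(E_\eta,F_\eta)$ of $\cA_\eta$, so this image is $\pi_*\sHom(E,F)$. Thus $\sHom(E,F)$ has parabolic degree zero. Since $E$ is stable, $F=0$, and therefore $\cJ=0$.
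\end{proof}

\begin{proposition}\label{prop:RH}
Let $\cB$ be an admissible algebra and $\cF$ a $\cB$-bimodule in $\cP(W)$. Put $n=n(\cF)=\rk\cF/\rk\cB$.
\begin{enumerate}
\item The number $n$ is an integer, and $e(\cF)\geq n\,e(\cB)$.
\item If equality holds for two bimodules $\cF$ and $\cF'$, then it holds for $\cF\otimes_{\cB}\cF'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $w\in W$, and put $B=\Psi_w\cB$ and $F=\Psi_w\cF$. As $\Psi_w$ is a tensor functor, $B$ is a complex algebra with nondegenerate trace form, and $F$ is a $B$-bimodule. So we can write
$$
B=\prod_{i\in I}\End(V_i),\qquad F=\bigoplus_{i,j\in I}V_i\otimes F_{ij}\otimes V_j^* .
$$
Put $r_i=\dim V_i$ and $n_{ij}=\dim F_{ij}$.

The traces of the left and right actions on $\cF$ are morphisms $\cB\to\cO_W$. Since $\cB\cong\cB^*$, the space of such morphisms has dimension one. Evaluating at $1$ shows that both traces equal $n$ times the trace of the regular representation. Now apply $\Psi_w$ and evaluate at the minimal central idempotents of $B$. This gives
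\begin{equation}\label{ePF}
\sum_jn_{ij}r_j=nr_i,\qquad\sum_in_{ij}r_i=nr_j .
\end{equation}
Thus $n$ is a rational eigenvalue of an integer matrix, so it is an integer. For $a,b\in\C^I$, \eqref{ePF} and the Cauchy--Schwarz inequality give Schur's estimate
\begin{equation}\label{eS}
\sum_{i,j}n_{ij}|a_i||b_j|\leq\Big(\sum_{i,j}n_{ij}\frac{r_j}{r_i}|a_i|^2\Big)^{1/2}\Big(\sum_{i,j}n_{ij}\frac{r_i}{r_j}|b_j|^2\Big)^{1/2}=n\|a\|\|b\|.
\end{equation}

Take $\kappa\in\KK$. It acts on $B$ by an algebra automorphism, and compatibly on $F$, with eigenvalues of modulus one. Let $I_\kappa\subset I$ index the simple factors which it preserves. For $i\in I_\kappa$ it acts on $\End(V_i)$ as conjugation by some $\kappa_i\in{\rm GL}(V_i)$. We rescale $\kappa_i$ so that its eigenvalues have modulus one.

For $i,j\in I_\kappa$, Schur's lemma shows that $\kappa$ acts on $V_i\otimes F_{ij}\otimes V_j^*$ as $\kappa_i\otimes\kappa_{ij}\otimes{}^t\kappa_j^{-1}$. The eigenvalues of $\kappa_{ij}$ again have modulus one, so $|\tr\kappa_{ij}|\leq n_{ij}$. The other summands of $B$ and $F$ are moved by $\kappa$ and do not contribute to traces. Put
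$$
u=\big(\overline{\tr\kappa_i}\big)_{i\in I_\kappa},\qquad S_F=(\tr\kappa_{ij})_{i,j\in I_\kappa}.
$$
Then $\chi_w(\cB)(\kappa)=\|u\|^2$ and $\chi_w(\cF)(\kappa)=\langle S_Fu,u\rangle$. By \eqref{eS}, the operator norm of $S_F$ is at most $n$. Hence
\begin{equation}\label{echi}
\operatorname{Re}\chi_w(\cF)(\kappa)\ \leq\ n\,\chi_w(\cB)(\kappa),
\end{equation}
with equality if and only if $S_Fu=nu$. By \eqref{eint},
$$
e(\cF)-n\,e(\cB)=\sum_w\int_{\KK}\big(n\chi_w(\cB)-\operatorname{Re}\chi_w(\cF)\big)\,d\nu\ \geq\ 0 .
$$
This proves (1).

The integrands are continuous and $\nu$ has full support. So equality holds in (1) if and only if $S_Fu=nu$ for all $w$ and $\kappa$. The multiplicity spaces of $F\otimes_BF'$ are $\bigoplus_jF_{ij}\otimes F'_{jl}$, and only the terms with $j\in I_\kappa$ contribute to the trace of $\kappa$. Hence $S_{F\otimes_BF'}=S_FS_{F'}$. Also $n(\cF\otimes_{\cB}\cF')=n(\cF)n(\cF')$ by \eqref{ePF}. This proves (2).
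\end{proof}

\begin{remark}
Given maps $X\to X'\to W$, let $\cF$ and $\cB$ be the direct images of $\cO_X$ and $\cO_{X'}$. Then (1) is the classical inequality $2g(X)-2\geq n(2g(X')-2)$.
\end{remark}

\section{Stability of pullbacks and direct images}\label{se4}

\subsection{The dimension bound}\label{se4.1}

Take $E\in M(\tau)$. We treat the two operations together, using a curve $W$ and algebras $\cA\subset\cE$ in $\cP(W)$ chosen as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
$T$&$W$&$\cA$&$\cE$&$\cE_\eta$\\
\hline
$f^*$&$X$&$\sEnd(E)$&$f_*\sEnd(f^*E)$&$\End_{\C(X)}(E_\eta)\otimes_{\C(X)}\C(Y)$\\
\hline
$\phi_*$&$Z$&$\phi_*\sEnd(E)$&$\sEnd(\phi_*E)$&$\End_{\C(Z)}(E_\eta)$\\
\hline
\end{tabular}
\end{center}
In both cases $\cA_\eta=\End_{\C(X)}(E_\eta)$. By \eqref{ee} and \eqref{eH},
$$
e(\cA)=2N-2,\qquad\HH^1(\cA)=T_EM(\tau),\qquad\HH^i(\cE)=\HH^i(\sEnd(TE)).
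$$
Let $c_1,\dots,c_m$ be a basis of $C=\End(TE)=H^0(\cE)$. Define the subalgebra $\cB\subset\cA$ as the kernel of
\begin{equation}\label{eB}
\cA\longrightarrow\cE^{\oplus m},\qquad a\longmapsto([a,c_1],\dots,[a,c_m]).
\end{equation}
It belongs to $\cP(W)$, and it is admissible by Lemma \ref{lem:adm}.

\begin{lemma}\label{lem:proper}
If $TE$ is not stable, then $\cB\neq\cA$.
\end{lemma}

\begin{proof}
If $\cB=\cA$, then $C$ lies in the commutant of $\cA_\eta$ in $\cE_\eta$. This commutant is the field $\C(Y)$ or $\C(X)$. As $C$ is a finite dimensional complex algebra, $C=\C$. So the polystable object $TE$ is stable.
\end{proof}

\begin{lemma}\label{lem:tangent}
The set $\Sigma(T)$ is closed. If $E$ is a general point of an irreducible component $S$ of it, then
$$
\dim S\ \leq\ \dim\HH^1(\cB)=\epsilon\,(1+e(\cB)/2).
$$
\end{lemma}

\begin{proof}
Families of constant type have adapted frames locally. So the constructions of Section \ref{se2.2} apply to the local universal families and commute with base change. By Lemma \ref{lem:poly}, $\Sigma(T)$ is the set where $\dim\End(TE)>1$, which is closed by semicontinuity.

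Give $S$ its reduced structure. Choose $E$ in a smooth open subset of $S$ on which $\dim\End(TE)$ is constant. There the endomorphism spaces form a vector bundle compatible with base change. So every $c_i$ extends to the first order deformation of $TE$ induced by any $\xi\in T_ES\subset\HH^1(\cA)$.

Represent $\xi$ by a \v Cech cocycle of $\cC^\bullet(\cA)$ on an open cover of $W$. It records the changes in the transition maps and in $\nabla$. The induced deformation of $TE$ is given by the same cocycle, viewed in $\cC^\bullet(\cE)$. The endomorphism $c_i$ extends precisely when its commutator with this cocycle is a coboundary. Hence $\xi$ is killed by the map $\HH^1(\cA)\to\HH^1(\cE)^{\oplus m}$ induced by \eqref{eB}.

By semisimplicity $\cA=\cB\oplus\cB'$, where \eqref{eB} maps $\cB'$ isomorphically onto a direct summand of $\cE^{\oplus m}$. The kernel of the induced map is therefore $\HH^1(\cB)$. Its dimension is given by Lemma \ref{lem:h1}.
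\end{proof}

\begin{theorem}\label{thm:bound}
Assume that $N\geq1$ and $\Sigma(T)\neq\emptyset$. Let $p$ be the least prime factor of $r$ if $T=f^*$, and of $r\deg\phi$ if $T=\phi_*$. Then
$$
\dim\Sigma(T)\ \leq\ \epsilon\left(1+\left\lfloor\frac{N-1}{p}\right\rfloor\right)\ \leq\ \epsilon\left\lfloor\frac{N+1}{2}\right\rfloor .
$$
In particular, $\Sigma(T)$ is nowhere dense in $M(\tau)$ if $N\geq2$.
\end{theorem}

\begin{proof}
Take $S$ and $E$ as in Lemma \ref{lem:tangent}, and apply Proposition \ref{prop:RH} to the $\cB$-bimodule $\cA$. The integer $n=\rk\cA/\rk\cB$ exceeds one by Lemma \ref{lem:proper}. It divides $\rk\cA$, which is $r^2$ or $r^2\deg\phi$, so $n\geq p$. Therefore
$$
\frac{e(\cB)}2\ \leq\ \frac{N-1}{n}\ \leq\ \frac{N-1}{p}.
$$
The left side is an integer by Lemma \ref{lem:h1}, and the bound follows from Lemma \ref{lem:tangent}. For the last assertion, recall that $M(\tau)$ has pure dimension $\epsilon N$.
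\end{proof}

The bound is strong enough to allow the determinant to be fixed.

\begin{corollary}
Consider stable parabolic bundles of type $\tau$ with $g,r\geq2$. Exclude the case where $g=r=2$ and all flags are trivial. Then for every line bundle $L$ of degree $d$, the general $E\in M(\tau)$ with $\det E^0\cong L$ has $f^*E$ and $\phi_*E$ stable.
\end{corollary}

\begin{proof}
Every component of a fiber of the determinant map has dimension at least $N-g$. The hypotheses give $N\geq2g+2$, so $N-g>\lfloor(N+1)/2\rfloor$.
\end{proof}

\subsection{Sharpness}

\begin{proposition}\label{prop:sharp}
Let $N\geq1$ and $q=\lfloor(N+1)/2\rfloor$. For each kind of object and each of the two operations, there are a type $\tau$ with $N(\tau)=N$ and a map for which $\dim\Sigma(T)=\epsilon q$.
\end{proposition}

\begin{proof}
Write $N=2q-1+s$ with $s\in\{0,1\}$. On a curve of genus $q$, the objects $L$ of rank one and degree zero without parabolic points form a moduli space of dimension $\epsilon q$. By Theorem \ref{thm:bound}, it suffices to map a dense open subset of this space into $\Sigma(T)$ with finite fibers.

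For direct images, let $\phi:X\to Z$ be a connected double cover of a curve of genus $q$ with $2s$ branch points. Then $X$ has genus $N$, so the type of $E=\phi^*L$ has $N(\tau)=N$. The rank two object $\phi_*E$ has $L$ as a direct summand. So it is not stable, and $L\mapsto E$ has finite fibers.

For pullbacks, let $f:Y\to\mathbb P^1$ be a double cover of genus $q$, with involution $\sigma$, and take $L$ on $Y$. If $s=1$, also give $L$ the weight $1/2$ at one fixed unramified point. The rank two object $E=f_*L$ has the weights $0$ and $1/2$ at each of $2q+2+s$ points. Hence $N(\tau)=1-4+(2q+2+s)=N$. By \cite{AB}, $f^*E=L\oplus\sigma^*L$. So $f^*E$ is not stable, and $L\mapsto E$ has finite fibers. For general $L$ we have $\sigma^*L\not\cong L$, and then $\End(E)=\Hom(f^*E,L)=\C$. Thus $E$ is stable by Lemma \ref{lem:poly}.
\end{proof}

\subsection{All pullbacks at once}

For vector bundles, the next statement and the idea of using Jordan's theorem are due to Wei\ss mann \cite{We}. It completes the proof of Theorem \ref{thmA}.

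\begin{proposition}\label{prop:all}
There is a map $f_0:Y_0\to X$, depending only on $(X,D)$ and $r$, such that $\Sigma(f^*)\subset\Sigma(f_0^*)$ for every $f$.
\end{proposition}

\begin{proof}
Let $E\in\Sigma(f^*)$. By Lemma \ref{lem:poly} we may assume that $f$ is Galois, with group $H$. It acts on the semisimple algebra $C=\End(f^*E)\neq\C$. For a subgroup $H'$, the invariants $C^{H'}$ are the endomorphisms of the pullback of $E$ to $Y/H'$.

The object $C\otimes\cO_Y$ is a direct summand of $\sEnd(f^*E)$. So evaluation at a point $y\notin f^{-1}(D)$ embeds $C$ in the endomorphisms of the fiber of $E^0$ at $f(y)$. It follows that $\dim C\leq r^2$, and that the stabilizer of $y$ acts trivially on $C$.

By Jordan's theorem, the image of $H$ in ${\rm GL}(C)$ has an abelian subgroup of index at most $J$, where $J$ depends only on $r$. Let $H_1$ be its inverse image. If $C^{H_1}\neq\C$, put $H'=H_1$. Otherwise choose a nonscalar eigenvector $c$ of $H_1$, with character $\psi$. The trace form of $C$ is invariant and nondegenerate, so some eigenvector $c'$ with character $\psi^{-1}$ satisfies $0\neq cc'\in C^{H_1}=\C$. Thus $c$ is invertible, and all powers of $\psi$ occur in $C$. So $\psi$ has order at most $r^2$, and we put $H'=\ker\psi$.

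In both cases the pullback of $E$ to $Y/H'$ is not stable. The map $Y/H'\to X$ has degree at most $r^2J$ and is unramified outside $D$. There are finitely many such covers, and any $f_0$ dominating all of them works.
\end{proof}

\section{Types with \texorpdfstring{$N=1$}{N=1}}\label{se5}

\subsection{Divisible types}

We need the following case of the Deligne--Simpson problem. Conjugacy classes satisfying the dimension condition below were studied earlier by Kostov \cite{Ko}.

\begin{lemma}\label{lem:DS}
Let $A_1,\dots,A_\ell\in{\rm GL}(r,\C)$ have product $1$, and suppose that the dimensions of their conjugacy classes add up to $2r^2$. Suppose that for some $k\geq2$ each $A_j$ is conjugate to a direct sum of $k$ copies of a matrix $B_j$, with $\prod_j\det B_j=1$. Then the $A_j$ have a common nonzero proper invariant subspace.
\end{lemma}

\begin{proof}
The conjugacy classes and their minimal polynomials define a vector $\mathbf a$ in the root lattice of a star-shaped quiver, and a character $\xi$ of this lattice. If $Q$ is the Tits form, then $2Q(\mathbf a)$ equals $2r^2$ minus the sum of the dimensions of the classes. By \cite[Theorem 1.1]{CH}, if there is an irreducible solution, then $\mathbf a$ is a positive root, and
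$$
1-Q(\mathbf a)>\sum_i\big(1-Q(\mathbf b_i)\big)
$$
for every nontrivial decomposition $\mathbf a=\sum\mathbf b_i$ into positive roots with $\xi(\mathbf b_i)=1$.

Here $Q(\mathbf a)=0$ and $\mathbf a=k\mathbf b$, with $\xi(\mathbf b)=\prod_j\det B_j=1$. If $\mathbf a$ is a root it is imaginary, and then $\mathbf b$ is a root too \cite[Proposition 5.5]{Kac}. The inequality would give $1>k$.
\end{proof}

\begin{proposition}\label{prop:div}
There is no stable object of a divisible type with $N=1$.
\end{proposition}

\begin{proof}
Suppose that $E$ is such an object, and that $k\geq2$ divides its type. Shifting the weights at one point changes neither stability, nor $N$, nor divisibility by $k$. So we may assume that the parabolic degree is zero.

By the main theorem of \cite{Si}, $E$ corresponds to a stable filtered local system $V$ of degree zero on $X\setminus D$. The Jordan blocks of the graded residues correspond bijectively to blocks of the same size of the graded local monodromies \cite[Theorem 7]{Si}. A block of weight $\alpha$ and eigenvalue $\beta$ gives the monodromy eigenvalue $\exp(-2\pi\sqrt{-1}\,\omega)$. Here $\omega=\beta$ for connections, and $\omega=\alpha+2\sqrt{-1}\operatorname{Im}\beta$ otherwise. Distinct pairs $(\alpha,\beta)$ give distinct pairs of filtration weight and monodromy eigenvalue. The sum of all the numbers $\omega$, with multiplicity, is $-d$. This follows from the residue theorem and the vanishing of the parabolic degree.

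Let $a$ index the generalized eigenspaces of the graded monodromies at all points of $D$. Let $m_a$, $\zeta_a$ and $w_a$ be their dimensions, eigenvalues and weights. Since $k$ divides $d$ and all the $m_a$, we have
\begin{equation}\label{eprod}
\prod_a\zeta_a^{m_a/k}=1,\qquad\sum_am_aw_a=0 .
\end{equation}

By \eqref{eN}, $g\leq1$. If $g=1$, then $\delta_x=r^2$ for all $x$. So the filtrations are trivial, the local monodromies are scalar, and $V$ is irreducible. By \eqref{eprod}, the commutator of the two remaining generators $A,B$ is a scalar whose order divides $r/k$. Hence $B^{r/k}$ is scalar. If $v$ is an eigenvector of $A$, the vectors $B^jv$ span an invariant subspace of dimension at most $r/k$. This is a contradiction.

Now let $g=0$. Let $A_1,\dots,A_\ell$ be the local monodromies, with product $1$. Let $P_j$ be the stabilizer of the $j$-th filtration, and $U_j$ its unipotent radical. We shall perturb the eigenvalues. For $y=(y_a)$ in the complex hyperplane $\sum m_ay_a=0$, let $s_j(y)\in P_j$ act as $\exp(y_a)$ on the $a$-th eigenspace, using a fixed splitting of the filtration. Consider
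$$
\Phi_y:\ \prod_j({\rm GL}(r,\C)\times U_j)\longrightarrow{\rm SL}(r,\C),\qquad(b_j,u_j)_j\longmapsto\prod_jb_jA_js_j(y)u_jb_j^{-1}.
$$
The differential of $\Phi_0$ at the identity has image
$$
\sum_j\Ad(A_1\cdots A_{j-1})\big(\operatorname{Im}(1-\Ad A_j)+\operatorname{Lie}U_j\big).
$$
Take a matrix orthogonal to this image for the trace form. By induction on $j$, it commutes with every $A_j$ and lies in every $\operatorname{Lie}P_j$. It is thus an endomorphism of the stable object $V$, hence a scalar. So $\Phi_0$ is a submersion at the identity.

For small $y$ the equation $\Phi_y=1$ therefore has a solution near the identity. This gives a filtered local system $V_y$ with the same weights and block sizes as $V$, and with eigenvalues $\zeta_a\exp(y_a)$. It is stable, because stability is an open condition.

Choose $y$ general. Suppose that a local subsystem of $V_y$ has dimension $m'_a$ in the $a$-th graded eigenspace. Taking determinants gives $\prod_a(\zeta_a\exp y_a)^{m'_a}=1$, which forces $(m'_a)$ to be proportional to $(m_a)$. By \eqref{eprod} the subsystem has degree zero, so it is $0$ or $V_y$. Thus $V_y$ is irreducible.

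The eigenvalues $\zeta_a\exp(y_a)$ are distinct, so each local monodromy of $V_y$ is conjugate to its associated graded. The conjugacy classes then have total dimension $\sum_x(r^2-\delta_x)=2r^2$. Each is a $k$-fold direct sum, and \eqref{eprod} gives the determinant condition of Lemma \ref{lem:DS}. That lemma contradicts the irreducibility of $V_y$.
\end{proof}

\subsection{The criterion}

We return to the notation of Section \ref{se4.1}. Let $\cA'\subset\cE$ be the subalgebra generated by $\cA$ and $C$. As $C$ commutes with $\cB$, there are morphisms of $\cB$-bimodules
\begin{equation}\label{ewords}
\cA\otimes_{\cB}\cdots\otimes_{\cB}\cA\longrightarrow\cE,\qquad a_0\otimes\cdots\otimes a_j\longmapsto a_0c_{i_1}a_1\cdots c_{i_j}a_j .
\end{equation}
The algebra $\cA'$ is the sum of the images of finitely many of them. In particular it belongs to $\cP(W)$.

\begin{lemma}\label{lem:factor}
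There is an initial factor $T_1$ of $T$ such that $\cA'=\pi_*\sEnd(T_1E)$, where $\pi$ is the map from the intermediate curve to $W$. Moreover $\End(T_1E)=C$.
\end{lemma}

\begin{proof}
Subobjects of $\cE$ in $\cP(W)$ are determined by their generic fibers, so it suffices to identify $\cA'_\eta$.

Let $T=f^*$. The algebra $\cA_\eta$ is central simple over $\C(X)$. So a subalgebra of $\cA_\eta\otimes\C(Y)$ containing $\cA_\eta$ has the form $\cA_\eta\otimes L$, for a field $\C(X)\subset L\subset\C(Y)$.

Let $T=\phi_*$. Then $\cA'_\eta$ acts irreducibly on $E_\eta$, because $\cA_\eta$ does. Its commutant is a field $L$ with $\C(Z)\subset L\subset\C(X)$. By the density theorem, $\cA'_\eta=\End_L(E_\eta)$.

In both cases the curve with function field $L$ gives $T_1$. Finally, $\End(T_1E)=H^0(\cA')=C$.
\end{proof}

\begin{theorem}\label{thm:one}
Assume that $M(\tau)\neq\emptyset$ and $N(\tau)=1$. The following are equivalent.
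\begin{enumerate}
\item $\Sigma(T)$ is infinite.
\item $\Sigma(T)=M(\tau)$.
\item $T$ has an initial factor $T_1$ such that $T_1\tau$ is divisible and $N(T_1\tau)=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (3) holds, no $T_1E$ is stable, by Proposition \ref{prop:div}. Then no $TE$ is stable, by Lemma \ref{lem:poly}, so (2) holds. Also (2) implies (1), since $\dim M(\tau)>0$.

Assume (1), and let $E$ be a general point of a component of $\Sigma(T)$ of positive dimension. As $e(\cB)$ is even, Lemma \ref{lem:tangent} gives $e(\cB)\geq0$. Proposition \ref{prop:RH} gives $0=e(\cA)\geq n(\cA)e(\cB)$. Hence $e(\cB)=0$, and equality holds for the bimodule $\cA$.

By both parts of Proposition \ref{prop:RH}, every $\cB$-bimodule now has $e\geq0$, and the source of each map \eqref{ewords} has $e=0$. Since $e$ is additive on exact sequences in $\cP(W)$, every quotient bimodule of a sum of these sources has $e=0$. This applies to $\cA'$ and to its bimodule summands.

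Let $G=T_1E$ be given by Lemma \ref{lem:factor}. By \eqref{ee}, $e(\sEnd(G))=e(\cA')=0$, so $N(T_1\tau)=1$. Since $\End(G)=C\neq\C$, we can write $G=G_1\oplus G_2$, with summands of the same slope and of positive ranks $r_1,r_2$. The two projections lie in $C$, so they commute with $\cB$. Thus each $\pi_*\sHom(G_i,G_j)$ is a bimodule summand of $\cA'$, and the numbers $e_{ij}=e(\sHom(G_i,G_j))$ all vanish.

The local character of $\sHom(G_i,G_j)$ is $\overline{\chi_x(G_i)}\,\chi_x(G_j)$. So \eqref{eint} gives
$$
0=\frac{e_{12}+e_{21}}{r_1r_2}-\frac{e_{11}}{r_1^2}-\frac{e_{22}}{r_2^2}
=\sum_x\int_{\KK}\left|\frac{\chi_x(G_1)}{r_1}-\frac{\chi_x(G_2)}{r_2}\right|^2d\nu .
$$
Hence the numbers of Jordan blocks of $G_1$ and $G_2$ are proportional to their ranks. As the parabolic slopes agree, so are the degrees of the underlying bundles. The type of $G_1$ is therefore $r_1/(r_1+r_2)$ times $T_1\tau$. Its entries are integers, so $T_1\tau$ is divisible.
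\end{proof}

\begin{remark}
The criterion is sensitive to the degree. Let $X=\mathbb P^1$, let $D=\{\pm1,\pm a\}$ consist of four points, and let $\phi(t)=t^2$. Consider rank two bundles with full flags and with the same weights at opposite points. Then $N(\tau)=N(\phi_*\tau)=1$. The type $\phi_*\tau$ has rank $4$, degree $d-2$ and multiplicities $(2,2)$ at four points. If $d$ is even, no direct image is stable. If $d$ is odd, all but finitely many stable bundles have stable direct image.
\end{remark}

\end{document}
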